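\documentclass[reqno]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\G}{\mathrm{G}}
\newcommand{\VN}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the $L_p$-boundedness of Cotlar-type\\
multipliers, with the optimal order of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

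\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-P\'erez, Parcet and Xia showed that a Fourier multiplier on a
unimodular group is bounded on the noncommutative $L_p$-spaces, $1<p<\infty$,
if its symbol is bounded, left invariant under a closed subgroup $\G_0$, and
satisfies
\[
  \big(m(g^{-1})-m(h)\big)\big(m(gh)-m(g)\big)=0,
  \qquad g\notin\G_0 .
\]
We derive their theorem from a single scalar identity, found by writing this
condition at two values of $h$ and subtracting. The conditional estimates and
the iterated multiplier of the earlier proofs both disappear. As a result, the
bound for large $p$ improves from $O(p^{\log_2(1+\sqrt2)})$ to the conjectured
optimal order $O(p)$.
\end{abstract}

\section*{Introduction}

By a theorem of M. Riesz \cite{Riesz}, the Hilbert transform $\mathcal H$ is
bounded on $L_p(\mathbb R)$ for $1<p<\infty$. One of the quickest routes to this
fact is due to Cotlar \cite{Cotlar}. For real $f$ one has
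\begin{equation}
  \tag{Classical Cotlar}
  (\mathcal Hf)^2=f^2+2\,\mathcal H(f\,\mathcal Hf),
\end{equation}
so a bound on $L_p$ produces a bound on $L_{2p}$. One starts from $p=2$ and
finishes with interpolation and duality. Gokhberg and Krupnik \cite{GK} noticed
that this also gives the true growth of the norm, which is linear in $p$. Mei
and Ricard \cite{MR} carried the doubling argument over to amalgamated free
products. Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX} then found the condition
on a symbol that makes it work on any unimodular group. The purpose of this note
is to give a simpler proof of their theorem.

\textbf{Cotlar-type multipliers.}
Let $\G$ be a locally compact unimodular group, second countable as in
\cite{GPX}. Let $\VN\G$ be the von Neumann algebra generated by its left regular
representation $\lambda$. The Fourier multiplier with symbol $m:\G\to\CC$ is
formally given by $T_m(\lambda_g)=m(g)\lambda_g$. We write $p'=p/(p-1)$.

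\begin{ltheorem}\label{thm:A}
Let $\G_0\subseteq\G$ be a closed subgroup. Suppose that $m:\G\to\CC$ is
bounded, measurable and left $\G_0$-invariant, and that
\begin{equation}
  \tag{C}\label{eq:C}
  \big(m(g^{-1})-m(h)\big)\big(m(gh)-m(g)\big)=0
  \quad\text{for almost every }(g,h)\in(\G\setminus\G_0)\times\G .
\end{equation}
Then, for every $1<p<\infty$,
\[
  \big\|T_m:L_p(\VN\G)\to L_p(\VN\G)\big\|\le 8\max\{p,p'\}\,\|m\|_\infty .
\]
\end{ltheorem}

Under the same hypotheses, \cite[Theorem A]{GPX} bounds the norm by a constant
times $(p^2/(p-1))^\beta\|m\|_\infty$, where $\beta=\log_2(1+\sqrt2)>1$. That
bound follows from ours, because $\max\{p,p'\}\le p^2/(p-1)$. Linear growth was
conjectured in \cite[Section 1]{GPX}. It was proved there when
$m(g)\overline{m(g^{-1})}$ is constant outside $\G_0$.

\textbf{The earlier proof.}
Let $\EE$ be the conditional expectation onto $\VN\G_0$, with $\G_0$ open, and
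put $\EE^\perp=\mathrm{id}-\EE$ and $u=T_mf$. Following \cite{MR}, the proof in
\cite{GPX} turns \eqref{eq:C} into the operator identity
\begin{equation}
  \tag{Cotlar}\label{eq:Cotlar}
  \EE^\perp[uu^*]
  =\EE^\perp\Big[T_m(fu^*)+T_m(fu^*)^*-T_m\big(T_m(ff^*)^*\big)\Big].
\end{equation}
This scheme has since been applied or adapted in \cite{LX1,LX2,PG}. It has two
costs.
\begin{enumerate}
\item[\textbf{(1)}] The identity says nothing about the components of its four
terms in $\VN\G_0$, so these need estimates of their own. In
\cite[Lemma 1.2]{GPX} they come from the module property of $T_m$, an operator
inequality, and Junge's conditional H\"older inequality. For free products, see
\cite[Proposition 3.4]{MR}.
\item[\textbf{(2)}] The last term applies the multiplier twice. When
$\|m\|_\infty=1$, this leads to the recursion
$c_{2p}^2\le 2c_pc_{2p}+c_p^2+4$ for the norms $c_p$, and hence to the exponent
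$\beta$.
\end{enumerate}

\textbf{A four-point identity.}
We remove both costs at once. Expanding \eqref{eq:C} gives four terms, and the
one responsible for the iterated multiplier is $m(g)m(g^{-1})$. It does not
depend on $h$, so it cancels when we subtract the same equation at a second
point $k$. Moreover, it is enough to treat symbols with values $\pm1$. For these,
$m(gh)m(h)=1$ whenever $g\in\G_0$, so the same subtraction cancels the
contribution of the subgroup. What remains is an identity valid almost
everywhere on $\G^3$. We integrate it and apply the ordinary H\"older
inequality, which gives the linear recursion
\[
  c_{2p}\le 2c_p+c_{2p'}+2, \qquad\text{where } 2<2p'<4 .
\]

The doubling of exponents is Cotlar's idea, and its use in this setting is due
to Mei and Ricard. Condition \eqref{eq:C} and the computation with Fourier
coefficients come from \cite{GPX}. In operator terms, our identity amounts to
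testing \eqref{eq:Cotlar} against $ww^*$ and antisymmetrizing in $f$ and $w$.
The contribution of this note is that antisymmetrization, combined with the
standard device of writing a bounded function as an average of signs.

\textbf{Actions on tree-like spaces.}
A Hausdorff space $X$ is \emph{uniquely arcwise connected} if any two distinct
points are the ends of exactly one arc. Trees and $\mathbb R$-trees are
examples. The geometric result \cite[Theorem B]{GPX} inherits the new bound.

\begin{lcorollary}\label{cor:B}
Let $\G$ act continuously on a uniquely arcwise connected space $X$, and let
$\G_0$ be the stabilizer of a point $x_0$. Let $\widetilde m:X\to\CC$ be
bounded, $\G_0$-invariant, and constant on each arc component of
$X\setminus\{x_0\}$. If the symbol $m(g)=\widetilde m(g\cdot x_0)$ is
measurable, then $T_m$ satisfies the bound of Theorem \ref{thm:A}.
\end{lcorollary}

This covers the free Hilbert transforms of \cite{MR} on free groups. For
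$\FF_2$, the best earlier bound known to us is $O(p\log p)$, due to
Ga{\l}{\c a}zka and Os{\c e}kowski. We know their result only through its
description in \cite[Section 2]{GPX}.

\section{The four-point identity and multipliers}

\textbf{Noncommutative $L_p$-spaces.}
The spaces $L_p=L_p(\VN\G)$ are taken with respect to the Plancherel trace
$\tau$. From their general theory we use H\"older's inequality, the duality
$L_p^*=L_{p'}$ and the Riesz--Thorin theorem, see \cite{PX}. Each $a\in L_2$ has
the form $\int_\G\widehat a(g)\lambda_g\,dg$ with $\widehat a\in L_2(\G)$, and
\begin{equation}\label{eq:Plancherel}
  \langle a,b\rangle:=\tau(ab^*)
  =\int_\G\widehat a(g)\,\overline{\widehat b(g)}\,dg .
\end{equation}
The multiplier $T_m$ acts on $L_2$ by $\widehat a\mapsto m\,\widehat a$. We write
$\|T_m\|_{p\to p}\in[0,\infty]$ for its norm on $L_p$.

All computations take place in the $*$-algebra $\A$ of those $a$ for which
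$\widehat a$ is bounded and compactly supported. It is stable under every
multiplier with bounded symbol. For $2\le p<\infty$ it is a dense subspace of
$L_2\cap L_p$, by Kaplansky's density theorem for Hilbert algebras
\cite[Section VI.1]{Tak}, so $\|T_m\|_{p\to p}$ can be computed on $\A$. For
$a,b\in\A$,
\begin{equation}\label{eq:conv}
  \widehat{ab^*}(g)=\int_\G\widehat a(gh)\,\overline{\widehat b(h)}\,dh .
\end{equation}

\textbf{Symbols with values $\pm1$.}
Until the proof of Theorem \ref{thm:A}, we assume that $m$ satisfies the
hypotheses of that theorem and takes only the values $\pm1$. Put
\[
  m_0=m\,\ind_{\G\setminus\G_0},\qquad H=T_m,\qquad H_0=T_{m_0},\qquad
  c_p=\|H\|_{p\to p}.
\]
On $L_2$, the map $H$ is self-adjoint, $H^2=\mathrm{id}$, and $H_0$ is a
contraction. In particular $c_2=1$ and $c_p=c_{p'}$.

The subgroup $\G_0$ is either null or open. Accordingly, $T_{\ind_{\G_0}}$ is
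either zero or the trace-preserving conditional expectation onto $\VN\G_0$, so
it is a contraction on every $L_p$. Since $H_0=H-m(e)T_{\ind_{\G_0}}$,
\begin{equation}\label{eq:H0}
  \|H_0\|_{p\to p}\le c_p+1 .
\end{equation}

\begin{lemma}\label{lem:four}
Let $f,w\in\A$, and put $u=Hf$ and $v=Hw$. Then
\begin{equation}\label{eq:four}
  \langle uu^*,ww^*\rangle-\langle ff^*,vv^*\rangle
  =2\Re\Big[\big\langle H_0(fu^*),ww^*\big\rangle
           -\big\langle H_0(ff^*),wv^*\big\rangle\Big].
\end{equation}
\end{lemma}

\begin{proof}
For almost every $(g,h,k)\in\G^3$ we have
\begin{equation}\label{eq:symbol}
  m(gh)m(h)-m(gk)m(k)
  =\underbrace{m_0(g)\big(m(h)-m(k)\big)}_{\mathrm{(I)}}
  +\underbrace{m_0(g^{-1})\big(m(gh)-m(gk)\big)}_{\mathrm{(II)}} .
\end{equation}
Indeed, for $g\in\G_0$ this reads $1-1=0$, by left invariance. For
$g\notin\G_0$, expand \eqref{eq:C} as
\[
  m(gh)m(h)=m(g)m(h)+m(g^{-1})m(gh)-m(g)m(g^{-1})
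\]
and subtract the same equation with $k$ in place of $h$.

Now integrate \eqref{eq:symbol} against the bounded, compactly supported function
\[
  \Phi(g,h,k)=\widehat f(gh)\,\overline{\widehat f(h)}\;
              \overline{\widehat w(gk)}\,\widehat w(k).
\]
By \eqref{eq:Plancherel} and \eqref{eq:conv}, the left side of \eqref{eq:symbol}
gives the left side of \eqref{eq:four}, and $\mathrm{(I)}$ gives the expression
in square brackets. The substitution $(g,h,k)\mapsto(g^{-1},gh,gk)$ preserves
Haar measure, since $\G$ is unimodular. It exchanges the real functions
$\mathrm{(I)}$ and $\mathrm{(II)}$, and it turns $\Phi$ into $\overline\Phi$.
Hence $\mathrm{(II)}$ gives the complex conjugate of that expression.
\end{proof}

\begin{proposition}\label{prp:doubling}
We have $c_4\le1+\sqrt2$, and $c_{2p}\le2c_p+c_{2p'}+2$ for every even integer
$p\ge4$.
\end{proposition}

\begin{proof}
Let $p\ge2$ be an even integer, and take $f\in\A$ with $\|f\|_{2p}=1$. Put
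$u=Hf$ and $t=\|u\|_{2p}$, so that $0<t<\infty$. We apply Lemma \ref{lem:four}
with
\[
  w=t^{1-p}(uu^*)^{\frac p2-1}u\in\A .
\]
Since $ww^*=t^{2-2p}(uu^*)^{p-1}$, we have $\|w\|_{2p'}=1$ and
$\langle uu^*,ww^*\rangle=t^2$. Let $s=\|Hw\|_{2p'}$. We estimate the other
three terms of \eqref{eq:four} by H\"older's inequality, with the first entry in
$L_p$ and the second in $L_{p'}$. This gives
$t^2-s^2\le2\|H_0\|_{p\to p}\,(t+s)$, that is,
\begin{equation}\label{eq:linear}
  t\le s+2\|H_0\|_{p\to p}.
\end{equation}
If $p=2$, then $w=u/t$ and $Hw=f/t$. Thus \eqref{eq:linear} gives $t\le1/t+2$,
and so $t\le1+\sqrt2$. If $p\ge4$, insert $s\le c_{2p'}$ and \eqref{eq:H0} in
\eqref{eq:linear}. In both cases, take the supremum over $f$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:A})]
Suppose first that $m$ takes the values $\pm1$. Since $c_2=1$ and $c_4\le3$,
interpolation gives $c_q\le3$ for $2\le q\le4$. Proposition \ref{prp:doubling}
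then yields
\[
  c_4+5\le8,\qquad c_{2q}+5\le2(c_q+5)\quad\text{for }q=4,8,16,\dots
\]
Hence $c_q\le2q$ for these $q$. Given $p\ge2$, choose such a $q$ in $[p,2p]$ and
interpolate with $L_2$ to get $c_p\le4p$. By duality, $c_p\le4\max\{p,p'\}$ for
all $1<p<\infty$.

For a general symbol, normalize $\|m\|_\infty=1$. Let $\phi_r(x)=1$ for $x\ge r$
and $\phi_r(x)=-1$ for $x<r$. Then, almost everywhere,
\[
  m=\frac12\int_{-1}^1\big(\phi_r(\Re m)+i\,\phi_r(\Im m)\big)\,dr .
\]
Condition \eqref{eq:C} says that $m(g^{-1})=m(h)$ or $m(gh)=m(g)$. It therefore
passes to every Borel function of $m$, and so does left $\G_0$-invariance. Thus
the first case applies to $\phi_r(\Re m)$ and $\phi_r(\Im m)$. By
\eqref{eq:Plancherel} and Fubini's theorem,
\[
  |\langle T_ma,b\rangle|\le8\max\{p,p'\}\,\|a\|_p\|b\|_{p'}
  \qquad\text{for }a\in L_2\cap L_p,\ b\in L_2\cap L_{p'} . \qedhere
\]
\end{proof}

\begin{remark}
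The order of growth cannot be improved. For $\G=\mathbb Z$, $\G_0=\{0\}$ and
$m=\operatorname{sgn}$, the norm equals $\cot\big(\pi/(2\max\{p,p'\})\big)$, see
\cite{Pich}.
\end{remark}

\begin{remark}\label{rmk:cb}
The same bound holds for $T_m\otimes\mathrm{id}$ on $L_p(\VN\G\otimes M_n)$ for
every $n$, and hence for the completely bounded norm. The only change is that
Fourier coefficients become matrices, and
\[
  \Phi(g,h,k)=\operatorname{Tr}\big(\widehat f(gh)\,\widehat f(h)^*\,
  \widehat w(k)\,\widehat w(gk)^*\big).
\]
By cyclicity of the trace, the substitution in Lemma \ref{lem:four} still turns
$\Phi$ into $\overline\Phi$.
\end{remark}

\section{Groups acting on tree-like spaces}

It remains to check \eqref{eq:C} for the symbols of Corollary \ref{cor:B}. The
argument is the one in \cite{GPX}, included to keep this note self-contained. We
write $[x,y]$ for the arc from $x$ to $y$, with $[x,x]=\{x\}$.

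\begin{proof}[Proof (of Corollary \ref{cor:B})]
The stabilizer $\G_0$ is closed and $m$ is left $\G_0$-invariant. Let
$g\notin\G_0$ and $h\in\G$. If $[g\cdot x_0,gh\cdot x_0]$ avoids $x_0$, then
$m(gh)=m(g)$. Otherwise, translating by $g^{-1}$ shows that $g^{-1}\cdot x_0$
lies on $[x_0,h\cdot x_0]$. As $g^{-1}\cdot x_0\ne x_0$, the subarc
$[g^{-1}\cdot x_0,h\cdot x_0]$ avoids $x_0$, and so $m(g^{-1})=m(h)$. Thus
\eqref{eq:C} holds and Theorem \ref{thm:A} applies.
\end{proof}

\textbf{Example: free groups.}
Let $\FF_r$, $2\le r\le\infty$, act on its Cayley tree, and take $x_0=e$. Two
nontrivial reduced words lie in the same component of $X\setminus\{x_0\}$ exactly
when their first letters agree. By Corollary \ref{cor:B} and Remark
\ref{rmk:cb}, every bounded symbol that depends only on the first letter
satisfies
\[
  \big\|T_m:L_p(\VN\FF_r)\to L_p(\VN\FF_r)\big\|_{\mathrm{cb}}
  \le8\max\{p,p'\}\,\|m\|_\infty .
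\]
This is the growth that a weak type $(1,1)$ inequality would give by
interpolation. Our argument does not provide such an inequality, and it leaves
the endpoint question \cite[Problem 2.3]{GPX} unanswered.

\end{document}
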